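\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thrm]{Definition}
\newtheorem{rmrk}[thrm]{Remark}
\newtheorem{exm}[thrm]{Example}
\newtheorem{conv}[thrm]{Convention}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Hnn}{\mathbb{H}^{n+1}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Quaternionic contact hypersurfaces are quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every quaternionic contact (qc) hypersurface of an arbitrary quaternionic manifold is the zero set of a solution of a linear equation of finite type, whose solutions in flat space are the Hermitian quadratic polynomials. Hence a smooth qc-hypersurface is real analytic, and it is the conformal infinity of a quaternionic K\"ahler metric compatible with the ambient structure. This answers a question of Duchemin. We then classify locally the qc-hypersurfaces of all hyper-K\"ahler manifolds: they are the ellipsoids, hyperboloids and paraboloids in products of hyper-K\"ahler cones. Finally, a complete hyper-K\"ahler manifold, or a compact or homogeneous quaternionic K\"ahler manifold, contains a qc-hypersurface only if it is a quaternionic space form.
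\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $(K,\Q)$ be a quaternionic manifold of dimension $4n+4\ge 8$. Following Duchemin \cite{D1}, a real hypersurface $M\subset K$ is called a quaternionic contact (qc) hypersurface if the largest $\Q$-invariant subbundle $H\subset TM$, with the restriction of $\Q$, is a qc structure in the sense of Biquard \cite{Biq}. In contrast with strict pseudoconvexity in complex geometry, this condition is an overdetermined nonlinear system for $M$. The purpose of this paper is to solve it.

Ivanov, Minchev and Vassilev \cite[Theorem 1.1]{IMV1} solved the system in the flat space $\Hnn$, where every connected solution lies on a quaternionic affine image of one of three hyperquadrics. For a hyper-K\"ahler ambient space they found necessary conditions: a multiple of the second fundamental form extends to a tensor parallel along $M$, the induced structure is qc-conformal to a qc-Einstein one, and the curvature annihilates the normal. In \cite{IMV2} they proved that $M$ is qc-conformally flat if it is compact and not totally umbilical, or seven dimensional and nowhere umbilical. For general quaternionic manifolds, Duchemin \cite[Theorem 1.1]{D1}, building on \cite{Biq,D}, embedded each real analytic qc manifold (integrable if $n=1$) as a qc-hypersurface which is the conformal infinity of compatible quaternionic K\"ahler metrics on its two sides. He asked in \cite[Section 5]{D1} whether all qc-embeddings are of this kind.

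Our main result extends the theorem on hyperquadrics to every quaternionic manifold. Fix a volume form on $K$. Let $D$ be the torsion-free connection preserving $\Q$ and this form, and let $P$ be its normalized Ricci tensor, see \eqref{e:curv}. We call a function $\sigma$ \emph{quadratic} if
\begin{equation}\label{e:quadratic}
h_\sigma\overset{def}{=}Dd\sigma-2\sigma P\qquad\text{is $\Q$-invariant.}
\end{equation}
A change of the volume form multiplies all quadratic functions by the same positive factor, so their zero sets depend only on $\Q$. On a connected manifold they form a vector space of dimension at most $(n+2)(2n+3)$. On $\Hnn$ they are the real polynomials of degree at most two with quaternion-Hermitian quadratic part.

\begin{thrm}\label{t:main}
Every smooth connected qc-hypersurface $M$ of a quaternionic manifold $K$ has a quadratic defining function $\sigma$. Its germ along $M$ is unique up to a constant factor, and it extends to a quadratic function on $K$ if $K$ is simply connected. Moreover:
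\begin{enumerate}[a)]
\item $M$ is real analytic.
\item Choose the sign of $\sigma$ so that $h_\sigma>0$ on $H$. Then, on both sides of $M$ and close to it,
\begin{equation}\label{e:metric}
g_\sigma=-\frac{h_\sigma}{2\sigma}+\frac{1}{4\sigma^2}\Big((d\sigma)^2+\sum_{s=1}^3(d\sigma\circ J_s)^2\Big)
\end{equation}
is a quaternionic K\"ahler metric with quaternionic structure $\Q$ and conformal infinity $H$. It is positive definite where $\sigma<0$ and has signature $(4,4n)$ where $\sigma>0$.
\end{enumerate}
\end{thrm}

Part b) gives an affirmative answer to Duchemin's question. Part a) is the converse of his embedding theorem, and the two together settle the local embedding problem.

\begin{cor}
A smooth qc manifold, integrable if it is seven dimensional, is locally a qc-hypersurface of some quaternionic manifold if and only if its structure is real analytic in suitable local coordinates.
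\end{cor}

For hyper-K\"ahler manifolds Theorem \ref{t:main} leads to a complete list. By a \emph{hyper-K\"ahler cone} we mean a hyper-K\"ahler manifold $C$ with a vector field $\E$ such that $D\E=\mathrm{Id}$. Its \emph{radius} is $r=|\E|$. Where $r\neq0$, such a manifold is locally the metric cone over a 3-Sasakian manifold, cf. \cite{Sw}.

\begin{thrm}\label{t:hk}
Let $M$ be a connected qc-hypersurface of a hyper-K\"ahler manifold $K$. Near each point of $M$, the pair $(K,M)$ is isomorphic to an open part of one of the following:
\begin{align*}
\mathrm{(i)}\quad & C_1\times\dots\times C_k, && \lambda_1r_1^2+\dots+\lambda_kr_k^2=1;\\
\mathrm{(ii)}\quad & C_1\times\dots\times C_k\times\HH, && \lambda_1r_1^2+\dots+\lambda_kr_k^2-\lambda_0|p|^2=-1;\\
\mathrm{(iii)}\quad & C_1\times\dots\times C_k\times\HH, && \lambda_1r_1^2+\dots+\lambda_kr_k^2+\operatorname{Re}p=0.
\end{align*}
Here $k\ge1$, the $C_\ell$ are hyper-K\"ahler cones with radii $r_\ell$, the $\lambda_\ell$ are positive constants, and $p$ is the coordinate of $\HH$. Conversely, all these hypersurfaces are qc.

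If $M$ is compact and not totally umbilical, then $K$ is flat and $M$ is isometric to the quotient of an ellipsoid in $\Hnn$ by a finite subgroup of $Sp(n+1)$.
\end{thrm}

When the cones are flat we recover \cite[Theorem 1.1]{IMV1}. The last assertion strengthens \cite[Theorem 1.1]{IMV2}. Four dimensional hyper-K\"ahler cones are flat, so for $n=1$ a single non-umbilical point makes $K$ flat, which strengthens \cite[Theorem 1.2]{IMV2}. In any dimension, a qc-hypersurface of a locally irreducible hyper-K\"ahler manifold is totally umbilical.

In our last theorem the hypersurface may be arbitrarily small. We count locally hyper-K\"ahler manifolds among the quaternionic K\"ahler ones.

\begin{thrm}\label{t:rigid}
Let $K$ be a complete quaternionic K\"ahler manifold which contains a qc-hypersurface. If the scalar curvature is negative, assume also that the isometry group acts with compact quotient, as happens when $K$ is compact or homogeneous. Then the universal cover of $K$ is homothetic to $\Hnn$, $\HH P^{n+1}$ or the quaternionic hyperbolic space $\HH H^{n+1}$.
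\end{thrm}

The additional assumption in the negative case cannot be dropped, see Remark \ref{r:sharp}.

Several of our tools come from earlier work. Equation \eqref{e:quadratic} is a first BGG equation of quaternionic geometry, and its prolongation \eqref{e:tractor} is a tractor connection, see \cite{BE,Fr}. That a parallel tractor metric yields Einstein metrics separated by a hypersurface is an instance of the theory of \v{C}ap, Gover and Hammerl \cite{CGH}. What we prove is the opposite implication: the pointwise qc condition on a hypersurface creates a parallel tractor on an open set of $K$. For this we normalize the defining function by a volume condition. This adapts the calibration of \cite{IMV1}, itself motivated by \cite{Lee}, to a setting without a metric. We then correct the function order by order, as Fefferman \cite{F} did in the CR case. Here no obstruction appears at any order, and the formal solution comes from a true one.

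\begin{conv}\
\begin{enumerate}[a)]
\item Manifolds are smooth and connected, hypersurfaces are embedded, and $\dim K=4n+4$ with $n\geq1$. The metrics in Theorems \ref{t:hk} and \ref{t:rigid} are positive definite and are denoted by $G$.
\item $J_1,J_2,J_3$ is a local frame of $\Q$ satisfying the quaternion relations, and $J_0=\mathrm{Id}$. The index $s$ runs over $\{1,2,3\}$ and the indices $a,b$ over $\{0,1,2,3\}$. The letter $J$ denotes any complex structure in $\Q$.
\item Tensors are extended complex linearly, and $T_J$ is the $\sqrt{-1}$-eigenspace of $J$.
\item For 1-forms, $\alpha\odot\beta=\alpha\otimes\beta+\beta\otimes\alpha$ and $\alpha*\beta=\sum_a(\alpha\circ J_a)\odot(\beta\circ J_a)$.
\end{enumerate}
\end{conv}

\section{Preliminaries}

\subsection{Quaternionic manifolds}
A real bilinear form is \emph{$\Q$-invariant} if it is invariant under every $J$. Equivalently, it vanishes on $T_J\times T_J$ for every $J$. A symmetric $\Q$-invariant form is called \emph{Hermitian}; an example is $\alpha*\beta$. The \emph{Hermitian part} of a symmetric form $h$ is $\frac14\sum_a h(J_a\cdot,J_a\cdot)$.

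We need the following standard facts \cite{Sal,AM1}, see also \cite[Section 2.1]{Dav}. If $D$ is a torsion-free connection preserving $\Q$, then all such connections are $D+S^\alpha$, where $\alpha$ is a 1-form and
\[
S^\alpha_XY=\alpha(X)Y+\alpha(Y)X-\sum_s\big(\alpha(J_sX)J_sY+\alpha(J_sY)J_sX\big).
\]
The endomorphism $S^\alpha_X+\sum_s\alpha(J_sX)J_s$ commutes with $\Q$, and for any 1-form $\beta$
\begin{equation}\label{e:S}
\tr S^\alpha_X=4(n+2)\alpha(X),\qquad \beta(S^\alpha_XY)=(2\alpha\odot\beta-\alpha*\beta)(X,Y).
\end{equation}
Thus a volume form $\vol$ is preserved by exactly one of these connections, which we denote by $D$ from now on. Its curvature $R_{XY}=[D_X,D_Y]-D_{[X,Y]}$ decomposes as
\begin{equation}\label{e:curv}
R_{XY}=W_{XY}+S^{P_X}_Y-S^{P_Y}_X,\qquad P_X=P(X,\cdot),
\end{equation}
with $P$ symmetric. The quaternionic Weyl tensor $W$ is trace-free and depends only on $\Q$. It is $\Q$-invariant as a 2-form in $X,Y$, and each $W_{XY}$ commutes with $\Q$. The volume form $e^{4(n+2)u}\vol$ has
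\begin{equation}\label{e:change}
D'=D+S^\alpha,\qquad P'=P+D\alpha-2\alpha\otimes\alpha+\tfrac12\alpha*\alpha,\qquad \alpha=du.
\end{equation}
On a quaternionic K\"ahler manifold we always use the Riemannian volume form. Then $D$ is the Levi-Civita connection and $P=\kappa G$, where $\kappa$ is constant and $Scal=-16(n+1)(n+3)\kappa$. The tensor $W$ has all the symmetries of a Riemannian curvature tensor and satisfies the second Bianchi identity. It vanishes exactly when $K$ is locally homothetic to $\Hnn$, $\HH P^{n+1}$ or $\HH H^{n+1}$.

We also use that \emph{a quaternionic manifold has a real analytic atlas in which $\Q$ is analytic}. This follows from the twistor correspondence, which recovers $(K,\Q)$ from the real points of a holomorphic family of rational curves in the twistor space, see \cite{Sal,PP} and \cite[Section 1.3]{BC}. If $\vol$ is analytic then so is $D$, since its Christoffel symbols are the unique solution of a linear algebraic system with analytic coefficients. Quaternionic K\"ahler metrics are Einstein, hence analytic \cite{Bes}.

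\begin{lemma}\label{l:cotton}
The tensor $C(X,Y,Z)=(D_XP)(Y,Z)-(D_YP)(X,Z)$ is $\Q$-invariant in $X,Y$.
\end{lemma}

\begin{proof}
By the second Bianchi identity, the cyclic sum of $(D_XW)_{YZ}+S_Z^{C(X,Y,\cdot)}$ vanishes. Its component in $\Q$ gives
\[
C(X,Y,qZ)+C(Y,Z,qX)+C(Z,X,qY)=0
\]
for $q=J_s$. The same holds for $q=J_0$ since $P$ is symmetric, hence for all complex combinations of the $J_a$. Let $X,Y\in T_{J_1}$. Both $q=J_1-\sqrt{-1}$ and $q=J_2(J_1-\sqrt{-1})$ annihilate $X$ and $Y$, and their images are $\overline{T_{J_1}}$ and $T_{J_1}$. So $C(X,Y,\cdot)=0$. Any $J$ can serve as $J_1$.
\end{proof}

\subsection{Quadratic functions}\label{ss:quadratic}
Let $\sigma$ be any smooth function and put $\sigma'=e^{2u}\sigma$. By \eqref{e:S} and \eqref{e:change}, modulo Hermitian forms,
\[
D'd\sigma'\equiv Dd\sigma'-2\alpha\odot d\sigma'=e^{2u}\big(Dd\sigma+2\sigma(D\alpha-2\alpha\otimes\alpha)\big),
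\]
and therefore
\begin{equation}\label{e:invariance}
D'd\sigma'-2\sigma'P'\equiv e^{2u}h_\sigma .
\end{equation}
This is the invariance of \eqref{e:quadratic} stated in the introduction.

Next, insert \eqref{e:curv} and \eqref{e:S} in the Ricci identity $(D_XDd\sigma)(Y,Z)-(D_YDd\sigma)(X,Z)=-d\sigma(R_{XY}Z)$. For $h=h_\sigma$ we obtain the Codazzi type equation
\begin{multline}\label{e:codazzi}
(D_Xh)(Y,Z)-(D_Yh)(X,Z)=(P_X*d\sigma)(Y,Z)-(P_Y*d\sigma)(X,Z)\\-d\sigma(W_{XY}Z)-2\sigma C(X,Y,Z).
\end{multline}
Each term on the right vanishes when $X,Y,Z\in T_J$. Hence, for every function $\sigma$ and every $J$,
\begin{equation}\label{e:symmetric}
(D_Xh_\sigma)(Y,Z)\quad\text{is totally symmetric in } X,Y,Z\in T_J.
\end{equation}

Let $\mathcal V$ be the bundle of triples $(v,\beta,\Delta)$ consisting of a number, a covector and a Hermitian form. Its rank is $(n+2)(2n+3)$. It carries the connection
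\begin{equation}\label{e:tractor}
\nabla_X(v,\beta,\Delta)=\big(dv(X)-\beta(X),\ D_X\beta-\Delta(X,\cdot)-2vP_X,\ D_X\Delta-P_X*\beta\big).
\end{equation}
Write $h_\sigma=\Delta_\sigma+B_\sigma$, where $\Delta_\sigma$ is the Hermitian part, and set $j\sigma=(\sigma,d\sigma,\Delta_\sigma)$. Thus $\sigma$ is quadratic if and only if $B_\sigma=0$.

\begin{lemma}\label{l:prolong}
The derivative $\nabla j\sigma$ is the image of $(B_\sigma,DB_\sigma)$ under a fixed smooth homomorphism of vector bundles. The map $j$ is a bijection from the quadratic functions onto the parallel sections of $\mathcal V$. A quadratic function satisfies
\begin{equation}\label{e:third}
D_Xh_\sigma=P_X*d\sigma,\qquad d\sigma(W_{XY}Z)=-2\sigma C(X,Y,Z).
\end{equation}
\end{lemma}

\begin{proof}
We have $\nabla_Xj\sigma=(0,B_\sigma(X,\cdot),T_X)$, where $T_X=D_X\Delta_\sigma-P_X*d\sigma$ is Hermitian. By \eqref{e:codazzi} and Lemma \ref{l:cotton}, the tensor
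\[
T_X(Y,Z)-T_Y(X,Z)+(D_XB_\sigma)(Y,Z)-(D_YB_\sigma)(X,Z)
\]
is $\Q$-invariant in $X,Y$. By Lemma \ref{l:alg1}, the bundle map which sends $T$ to the class of $T_X(Y,Z)-T_Y(X,Z)$ modulo such tensors is injective. A left inverse of this map expresses $T$ linearly through $DB_\sigma$. In particular, $B_\sigma=0$ implies $\nabla j\sigma=0$, and then \eqref{e:third} follows from \eqref{e:codazzi}. Conversely, if $(v,\beta,\Delta)$ is parallel, then $\beta=dv$ and $h_v=\Delta$.
\end{proof}

Consequently, a quadratic function on a connected open set is determined by its 2-jet at a point. It is analytic when $\vol$ is.

\subsection{QC-hypersurfaces}
A \emph{defining function} of a hypersurface $M$ is a function $\rho$ on a neighborhood of $M$ with zero set $M$ and $d\rho\ne0$ on $M$. Put $\eta_a=d\rho\circ J_a^{-1}$, so that $H=\bigcap_a\ker\eta_a$ along $M$. On $M$ we have $h_\rho=Dd\rho$. The form $h_\rho|_H$ does not depend on $D$ by \eqref{e:S}, and it is multiplied by $f$ when $\rho$ is replaced by $f\rho$. By \cite[Proposition 2.1]{D1}, the following is equivalent to the definition given in the introduction.

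\begin{dfn}
$M$ is a \emph{qc-hypersurface} if $h_\rho|_H$ is Hermitian and definite for its local defining functions $\rho$.
\end{dfn}

The condition $h_\rho|_H>0$ selects a side of $M$, so a global defining function with this property exists. Then $d\eta_s(X,Y)=2h_\rho(J_sX,Y)$ for $X,Y\in H$, that is, $h_\rho|_H$ is the horizontal metric of the induced qc structure.

\section{QC-hypersurfaces of quaternionic manifolds}

Theorem \ref{t:main} rests on the following result, in which the horizontal metric may have any signature.

\begin{thrm}\label{t:defining}
Let $M$ be a hypersurface of a quaternionic manifold with a defining function $\rho$ such that $h_\rho|_H$ is Hermitian and nondegenerate. Then $M$ has a quadratic defining function, whose germ along $M$ is unique up to a constant factor.
\end{thrm}

Uniqueness is the easy part. If $\sigma$ and $f\sigma$ are quadratic defining functions, then $h_{f\sigma}-fh_\sigma=df\odot d\sigma$ is Hermitian at the points of $M$. It has rank at most two, while the rank of a Hermitian form is divisible by four. Hence $df=0$ at these points, and $f$ equals a constant $c$ on $M$. The quadratic function $(f-c)\sigma$ has zero 2-jet on $M$, so it vanishes near $M$.

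Before proving existence we record the two model cases.

\begin{exm}\label{ex:flat}
On $\Hnn$ we have $P=0$, so \eqref{e:third} shows that the quadratic functions are the polynomials $\psi$ of degree at most two with Hermitian quadratic part. They form a space whose dimension is the rank of $\mathcal V$. On the unit ball, apply \eqref{e:change} with $e^{2u}=(1-|q|^2)^{-1}$. Then $P'$ is the tensor \eqref{e:metric} for $\sigma=|q|^2-1$. This is the metric of $\HH H^{n+1}$ with $\kappa=1$, and $D'$ is its Levi-Civita connection. By \eqref{e:invariance}, the quadratic functions of $\HH H^{n+1}$ are the quotients $\psi/(1-|q|^2)$.
\end{exm}

\subsection{Proof of Theorem \ref{t:defining}}
We write $h=h_\rho$. At the points of $M$ consider the complex spaces
\[
F_J=T_J\cap\ker d\rho,\qquad E_J=T_J\cap(H\otimes\mathbb C),
\]
of dimensions $2n+1$ and $2n$. By assumption $h$ vanishes on $E_J\times E_J$. The first step is to improve this.

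\begin{lemma}\label{l:F}
For every $J$ the form $h$ vanishes on $F_J\times F_J$.
\end{lemma}

\begin{proof}
Fix $x\in M$ and $J\in\Q_x$. Choose the frame of $\Q$ so that $J_1=J$ and $DJ_s=0$ at $x$, and let $E=E_{J_1}$, $F=F_{J_1}$. The bundle $E$ is the kernel of $d\rho\circ J_2$ in $F$. Take a local section $\zeta$ of $F$ with $d\rho(J_2\zeta)=1$. Since $J_2E=\overline E$, the form $\epsilon(X,Y)=h(X,J_2Y)$ is nondegenerate on $E$.

All derivatives below are evaluated at $x$, where derivatives of sections of $T_{J_1}$ lie in $T_{J_1}$. For sections $X,Y$ of $F$ we have $d\rho(D_XY)=-h(X,Y)$. If $Y$ is a section of $E$, we also have $d\rho(J_2D_XY)=-h(X,J_2Y)$. Hence
\begin{equation}\label{e:DXY}
D_XY+\epsilon(X,Y)\zeta\in E\qquad\text{for sections $X,Y$ of $E$.}
\end{equation}
Let $X,Y,Z$ be sections of $E$. Differentiation of $h(Y,Z)=0$ gives
\[
(D_Xh)(Y,Z)=\epsilon(X,Y)h(\zeta,Z)+\epsilon(X,Z)h(\zeta,Y).
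\]
This tensor is totally symmetric by \eqref{e:symmetric}. It vanishes for $X=Y=Z$ because $\epsilon$ is skew, so it is zero. Setting $Z=Y$ we get $\epsilon(X,Y)h(\zeta,Y)=0$ for all $X$, whence $h(\zeta,Y)=0$. Since $x$ and $J$ were arbitrary, $h(E_J,F_J)=0$ everywhere on $M$.

It follows that $D_X\zeta$, $D_\zeta X$ and $D_\zeta Z$ lie in $F$. We differentiate $h(X,Z)=0$ and $h(\zeta,Z)=0$ and use \eqref{e:DXY} to find
\[
(D_\zeta h)(X,Z)=0,\qquad (D_Xh)(\zeta,Z)=-h(\zeta,D_XZ)=\epsilon(X,Z)h(\zeta,\zeta).
\]
The left-hand sides agree by \eqref{e:symmetric}. Therefore $h(\zeta,\zeta)=0$.
\end{proof}

By Lemmas \ref{l:F} and \ref{l:alg2}, there are a unique Hermitian form $\Delta$ and a unique 1-form $\theta$ on the bundle $TK|_M$, both smooth, such that
\begin{equation}\label{e:theta}
h=\Delta+\theta\odot d\rho\qquad\text{along } M.
\end{equation}
We want to remove $\theta$ by a change of $\rho$. For $X\in TM$ define the Hermitian form
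\[
T_X=D_X\Delta-\theta(X)\Delta-P_X*d\rho .
\]
Let $X,Y\in TM$ and $Z\in TK|_M$. Differentiating \eqref{e:theta} we have
\[
(D_Xh)(Y,Z)=(D_X\Delta)(Y,Z)+(D_X\theta)(Y)d\rho(Z)+\theta(Y)h(X,Z)+\theta(Z)h(X,Y),
\]
where $h(X,Z)=\Delta(X,Z)+\theta(X)d\rho(Z)$. Thus \eqref{e:codazzi} becomes
\begin{equation}\label{e:key}
T_X(Y,Z)-T_Y(X,Z)+d\theta(X,Y)\,d\rho(Z)=-d\rho(W_{XY}Z),
\end{equation}
in which $d\theta$ is the exterior derivative of $\theta|_{TM}$. For $X,Y,Z\in H$ the term with $d\theta$ is absent. Lemma \ref{l:alg1}, applied to $H$, gives $T_X(Y,Z)=0$. Since $P_X*d\rho$ vanishes on $H\times H$, this means
\begin{equation}\label{e:recurrent}
(D_X\Delta)(Y,Z)=\theta(X)\Delta(Y,Z),\qquad X,Y,Z\in H.
\end{equation}

Let $L\subset TK|_M$ be the $\Delta$-orthogonal complement of $H$, and let $\pi$ be the projection onto $H$ along $L$. The form
\[
\gamma=\Delta(\pi\cdot,\pi\cdot)+\sum_a\eta_a\otimes\eta_a
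\]
is nondegenerate on $TK|_M$. Define a positive function $\mu$ on $M$ by $|\vol_\gamma|=\mu|\vol|$. On a basis $e_1,\dots,e_{4n},v_0,\dots,v_3$ with $e_i\in H$, the density $|\vol_\gamma|$ takes the value $|\det h(e_i,e_j)|^{1/2}|\det\eta_a(v_b)|$. Hence replacing $\rho$ by $f\rho$, $f>0$, multiplies $\mu$ by $f^{2n+4}$. We may therefore assume that $\mu=1$. Borrowing the term from \cite{IMV1}, we call such a $\rho$ \emph{calibrated}.

\begin{lemma}\label{l:calibrated}
If $\rho$ is calibrated, then $\theta$ vanishes on $TM$.
\end{lemma}

\begin{proof}
Since $D\vol=0$, we have $d\log\mu(X)=\frac12\tr_\gamma D_X\gamma$. We compute the trace for $X\in H$, at a point where $DJ_s=0$, using the $\gamma$-orthogonal splitting $H\oplus L$.

For $Z\in H$ we have $\gamma(\cdot,Z)=\Delta(\cdot,Z)$, so $D_X\gamma$ and $D_X\Delta$ agree on $H\times H$. By \eqref{e:recurrent} the trace over $H$ is $4n\theta(X)$. Let $\xi\in L$ be the vector with $d\rho(\xi)=1$ and $\eta_s(\xi)=0$. The vectors $J_a\xi$ form a $\gamma$-orthonormal basis of $L$ dual to the $\eta_a$, and
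\[
(D_X\gamma)(J_a\xi,J_a\xi)=2(D_X\eta_a)(J_a\xi)=2h(X,\xi)=2\theta(X).
\]
Altogether, $0=d\log\mu(X)=(2n+4)\theta(X)$ for $X\in H$.

Thus $\theta|_{TM}=(d\rho\circ I)|_{TM}$ for some section $I$ of $\Q|_M$, and
\[
d\theta(X,Y)=h(X,IY)-h(Y,IX)=2h(X,IY),\qquad X,Y\in H.
\]
Now take $X,Y\in E_J$ and $Z\in T_J\setminus F_J$ in \eqref{e:key}. All terms except $d\theta(X,Y)d\rho(Z)$ vanish, so $d\theta|_H$ is invariant under every $J$. On the other hand, $h(\cdot,I\cdot)|_H$ changes sign under any $J$ which anticommutes with $I$. It is therefore zero, and $I=0$.
\end{proof}

\begin{lemma}\label{l:formal}
There are smooth defining functions $\sigma_m$, $m\ge1$, of $M$ such that
\[
B_{\sigma_m}=O(\rho^m),\qquad \sigma_{m+1}-\sigma_m=O(\rho^{m+2}).
\]
\end{lemma}

\begin{proof}
Functions on $M$ will be extended smoothly to a tubular neighborhood. Let $\rho$ be calibrated. By Lemma \ref{l:calibrated}, $\theta=c\,d\rho$ for a function $c$ on $M$. Then $\sigma_1=\rho-c\rho^2$ satisfies $h_{\sigma_1}=\Delta$ on $M$, so $B_{\sigma_1}=O(\rho)$.

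Suppose that $\sigma=\sigma_m$ has been found, and write $B_\sigma=\sigma^m\Phi$. The forms $D_X\Delta_\sigma$ are Hermitian, so \eqref{e:symmetric} holds with $B_\sigma$ in place of $h_\sigma$. Dividing by $m\sigma^{m-1}$ and restricting to $M$ we obtain
\[
d\sigma(X)\Phi(Y,Z)=d\sigma(Y)\Phi(X,Z),\qquad X,Y,Z\in T_J .
\]
Hence $\Phi(F_J,T_J)=0$ for all $J$. By Lemma \ref{l:alg2}, along $M$ the form $\Phi$ is the sum of a Hermitian form and a form $\vartheta\odot d\sigma$. Then $\vartheta(Y)d\sigma(Z)=0$ for $Y\in F_J$ and $Z\in T_J$. So $\vartheta$ vanishes on all the spaces $TM\cap J(TM)$, and these span $TM$. Consequently, along $M$ and modulo Hermitian forms, $\Phi\equiv c\,d\sigma\otimes d\sigma$ for some function $c$. Since
\[
h_{c\sigma^{m+2}}=(m+1)(m+2)\,c\,\sigma^m\,d\sigma\otimes d\sigma+O(\sigma^{m+1}),
\]
we can take $\sigma_{m+1}=\sigma-\dfrac{c\,\sigma^{m+2}}{(m+1)(m+2)}$.
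\end{proof}

It remains to pass to an exact solution. Note that $M$ is not yet known to be analytic.

\begin{lemma}\label{l:exact}
Near each $x\in M$ there is a quadratic function which has the same 2-jet as $\sigma_1$ at all points of $M$ close to $x$.
\end{lemma}

\begin{proof}
By \eqref{e:invariance}, the conclusions of Lemma \ref{l:formal} and of the present lemma are preserved when we change the volume form and rescale the functions accordingly. So we may assume that $\vol$, and with it $\nabla$, is analytic near $x$. Lemmas \ref{l:prolong} and \ref{l:formal} give
\begin{equation}\label{e:almost}
\nabla j\sigma_m=O(\rho^{m-1}).
\end{equation}
The section $\tau=j\sigma_m|_M$ does not depend on $m$. By \eqref{e:almost} with $m=2$, it is parallel along $M$.

Take an analytic coordinate ball centered at $x$, with coordinates $y$. Let $\hat\tau$ be the section of $\mathcal V$ obtained from $\tau(x)$ by parallel transport along the rays. It is analytic, by the analytic dependence of solutions of linear ordinary differential equations on parameters. The section $j\sigma_m-\hat\tau$ vanishes at $x$, and its covariant derivative along the unit speed rays is $O(|y|^{m-1})$ by \eqref{e:almost}. Hence it is $O(|y|^m)$. Since it is smooth, its full covariant derivative is $O(|y|^{m-1})$. Thus $\nabla\hat\tau=O(|y|^{m-1})$ for every $m$, and analyticity yields $\nabla\hat\tau=0$.

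By Lemma \ref{l:prolong}, $\hat\tau=j\sigma$ with $\sigma$ quadratic. The sections $\hat\tau|_M$ and $\tau$ are parallel along $M$ and agree at $x$, so they agree on $M$ near $x$. As $B_\sigma$ and $B_{\sigma_1}$ both vanish there, the 2-jets of $\sigma$ and $\sigma_1$ coincide.
\end{proof}

A germ of a quadratic function is determined by its 2-jet. Hence the functions of Lemma \ref{l:exact} define a section over $M$ of the sheaf of quadratic functions. Since $M$ is closed in a tubular neighborhood, this section extends to a quadratic function $\sigma$ on a neighborhood of $M$. It has the same 1-jet as $\sigma_1$ along $M$, so it is a defining function on a smaller neighborhood. This proves Theorem \ref{t:defining}. \qed

\subsection{Proof of Theorem \ref{t:main}}
Theorem \ref{t:defining} provides $\sigma$ and its uniqueness. With respect to a local analytic volume form $\sigma$ is analytic, which proves a).

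For the extension we argue as Nomizu \cite{No} did for Killing fields. On a convex coordinate domain where $\nabla$ is analytic, a germ of a parallel section at any point extends by radial transport to an analytic section on the whole domain. This section is parallel by analytic continuation. So the sheaf of quadratic functions is locally constant, and it is constant if $K$ is simply connected.

To prove b), apply \eqref{e:change} off $M$ with $u=-\frac12\log|\sigma|$. Then $\alpha=-d\sigma/(2\sigma)$ and $D\alpha-2\alpha\otimes\alpha=-Dd\sigma/(2\sigma)$, so $P'=g_\sigma$. The function $\sigma'=\pm1$ is quadratic for $D'$, with $h_{\sigma'}=\mp2P'$. Hence \eqref{e:third} gives $D'g_\sigma=0$.

Near $M$ split $TK$ into $\tilde H=\bigcap_a\ker(d\sigma\circ J_a)$ and its $h_\sigma$-orthogonal complement. The splitting is $g_\sigma$-orthogonal. On the complement $g_\sigma$ is positive close to $M$, and on $\tilde H$ it equals $-h_\sigma/(2\sigma)$. Thus $g_\sigma$ is a Hermitian metric of the stated signature. Its Levi-Civita connection is $D'$, which preserves $\Q$, so it is quaternionic K\"ahler. Finally, $4\sigma^2g_\sigma$ extends smoothly across $M$, where its kernel is $H$, and $-2\sigma g_\sigma|_{\tilde H}$ extends to the horizontal metric. So $H$ is the conformal infinity of $g_\sigma$. \qed

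\begin{rmrk}
By \eqref{e:third}, $d\sigma(W_{XY}Z)=0$ on $M$. This extends the degeneracy of the curvature found in \cite[Theorem 3.10]{IMV1} to all quaternionic manifolds.
\end{rmrk}

\section{QC-hypersurfaces of hyper-K\"ahler and quaternionic K\"ahler manifolds}

In this section $(K,G)$ is quaternionic K\"ahler, so $P=\kappa G$ and $C=0$. Let $\sigma$ be a quadratic defining function of a qc-hypersurface $M$, defined on a connected neighborhood, with $h=h_\sigma$ positive on $H$. Put $V=\operatorname{grad}\sigma$ and $A=DV$. The endomorphism $A$ is symmetric and commutes with $\Q$, because $G(A\cdot,\cdot)=h+2\kappa\sigma G$. Along $M$, the space $H$ is the orthogonal complement of the vectors $J_aV$.

\subsection{Proof of Theorem \ref{t:hk}}\label{ss:hk}
Here $\kappa=0$, and $A$ is parallel on an open subset of $K$ by \eqref{e:third}. Its distinct eigenvalues $2\lambda_\ell$ are constant and its eigenbundles are parallel and $\Q$-invariant. By the local de Rham theorem, $K$ is locally the product of hyper-K\"ahler manifolds tangent to these bundles. The component $V_\ell$ of $V$ is a vector field on the $\ell$-th factor, where it satisfies $DV_\ell=2\lambda_\ell\,\mathrm{Id}$. If $\lambda_\ell\neq0$, this factor is a cone with $\E_\ell=V_\ell/(2\lambda_\ell)$, and $V_\ell=\operatorname{grad}(\lambda_\ell r_\ell^2)$.

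The form $h$ is positive on a subspace of codimension four. So, apart from the positive numbers $\lambda_1,\dots,\lambda_k$, there is at most one further number $\lambda_0\le0$, and its factor has dimension four. There are three cases.

(i) All eigenvalues are positive. Then $\sigma=\sum\lambda_\ell r_\ell^2-c$ for a constant $c$, and $c>0$ since $V\ne0$ on $M$.

(ii) $\lambda_0<0$. The curvature of a cone annihilates the vectors $J_a\E$, and $\E\neq0$ on a dense set. So the four dimensional factor is flat, and we may identify it with an open set of $\HH$ so that $\E_0$ is the position vector. Then $\sigma=\sum_{\ell\geq1}\lambda_\ell r_\ell^2-|\lambda_0||p|^2-c$. The vector $\E=A^{-1}V$ satisfies $h(\E,\E)=2c$ on $M$, and $H$ is the $h$-orthogonal complement of the vectors $J_a\E$. As $h$ has signature $(4n,4)$, it is positive definite on $H$ exactly when $c<0$.

(iii) $\lambda_0=0$. The field $V_0$ is parallel. It is nonzero, for otherwise $\ker A\subset H$. Hence the $J_aV_0$ form a parallel frame of the four dimensional factor. In a suitable flat coordinate, $\sigma=\sum_{\ell\geq1}\lambda_\ell r_\ell^2+|V_0|\operatorname{Re}p$.

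Dividing $\sigma$ by a positive constant and renaming the coefficients, we obtain the three normal forms. Conversely, each of the three functions has Hermitian Hessian and nonzero differential on its zero set. The Hessian is positive on $H$. This is clear in (i), was shown above in (ii), and follows in (iii) from $H\cap\ker A=0$.

Now let $M$ be compact. The functions $r_\ell^2$ and $\phi_\ell=|R_\ell|^2$, where $R_\ell$ is the curvature of the $\ell$-th factor, are defined on a whole neighborhood of $M$. The function $r_\ell^2$ has positive Hessian on $C_\ell$, so it has no local maximum there. In cases (ii) and (iii) the local projections $M\to C_1$ are submersions, so $r_1^2$ would have no maximum on $M$. We are thus in case (i). If $k=1$, then $A$ is a multiple of the identity and $M$ is totally umbilical.

Suppose $k\geq2$. The Lie derivative of the metric of $C_\ell$ along $\E_\ell$ is twice this metric, whence
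\begin{equation}\label{e:homog}
\E_\ell\,\phi_\ell=-4\phi_\ell,\qquad \E_\ell\, r_\ell^2=2r_\ell^2 .
\end{equation}
Assume that $\phi_\ell|_M$ has a positive maximum at $x$. A small displacement of $x$ along $-\E_\ell$ increases $\phi_\ell$ and decreases $r_\ell$. We can return to $M$ by a small displacement in another factor which increases its radius, and this does not change $\phi_\ell$. This contradiction shows that $R=0$ on $M$. The homothetic field $\sum\E_\ell$ is transversal to $M$, so $R=0$ near $M$, and on all of $K$ by analyticity.

The developing map of the universal cover of a tubular neighborhood of $M$ takes $\sigma$ to a quadratic polynomial on $\Hnn$. It restricts to a local isometry from the complete manifold $\widetilde M$ to an ellipsoid. This is a covering of a simply connected manifold, hence an isometry. The deck group is finite and acts by hyper-K\"ahler motions of $\Hnn$ which preserve the ellipsoid. They fix its center, so they form a subgroup of $Sp(n+1)$. \qed

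\subsection{Proof of Theorem \ref{t:rigid}}
We lift a small piece of the hypersurface to the universal cover $\widetilde K$. By Theorem \ref{t:main}, $\sigma$ extends to a nonconstant quadratic function on $\widetilde K$. It is analytic, so $V\neq0$ on a dense set. We have to show that $W=0$.

\medskip
\noindent\emph{Zero scalar curvature.} Now $\widetilde K$ is hyper-K\"ahler, and the fields $\E_\ell$ and functions $\phi_\ell$ of Section \ref{ss:hk} are global. We use a classical argument, cf. \cite{Ta}. By \eqref{e:homog}, the speed of an integral curve of $-\E_\ell$ decays like $e^{-t}$. By completeness the curve exists for all $t\ge0$ and stays in a compact set. Along it $\phi_\ell$ is multiplied by $e^{4t}$, so $\phi_\ell=0$. The factor tangent to $\ker A$, if present, is flat as well. Hence $\widetilde K=\Hnn$.

\medskip
For the other two cases we need a lemma. Let $\mathcal R_x\subset T_x\widetilde K$ be the span of all vectors $W_{XY}Z$. Given an orthonormal frame $e_i$, a sum over $w$ will mean the sum over the vectors $w=W_{e_ie_j}e_l$ for all $i,j,l$. Put $\phi=|W|^2=\sum_w|w|^2$.

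\begin{lemma}\label{l:W}
The endomorphism $A$ commutes with every $W_{XY}$, and $D_Xh$ vanishes on $\mathcal R\times\mathcal R$ for every $X$. Furthermore,
\begin{equation}\label{e:Vphi}
V\phi=-4\sum_wG(Aw,w),\qquad V(V\phi)=-8\kappa|V|^2\phi+16\sum_w|Aw|^2 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{e:third} and the symmetries of $W$, inserting $V$ in any argument of $W$ gives zero. Since $\mathcal R$ is $\Q$-invariant, all the forms $d\sigma\circ J_a$ vanish on it. Hence $D_Xh=P_X*d\sigma$ vanishes on $\mathcal R\times\mathcal R$.

Differentiating $W_{YV}=0$ we get $(D_XW)_{YV}=-W_{Y,AX}$. The second Bianchi identity then gives
\begin{equation}\label{e:DVW}
(D_VW)_{XY}=-W_{AX,Y}-W_{X,AY}.
\end{equation}
Since $A$ commutes with $\Q$, the local flow of $V$ preserves $\Q$, and therefore $W$. Thus
\[
0=(\mathcal L_VW)_{XY}=(D_VW)_{XY}+W_{AX,Y}+W_{X,AY}+[W_{XY},A]=[W_{XY},A].
\]
By the pair symmetry, \eqref{e:DVW} can be written as $(D_VW)_{XY}=-W_{XY}A-AW_{XY}=-2AW_{XY}$. This gives the first formula in \eqref{e:Vphi}. The second follows by one more differentiation, because $G((D_VA)w,w)=(D_Vh)(w,w)+2\kappa|V|^2|w|^2=2\kappa|V|^2|w|^2$.
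\end{proof}

\noindent\emph{Positive scalar curvature.} Once $\sigma$ is known to exist, this case follows from the characterization of $\HH P^{n+1}$ by quaternionic vector fields which are not Killing \cite{AM2,LeB}. It also follows directly from the lemma. The manifold $\widetilde K$ is compact by Myers' theorem, and $\kappa<0$. By \eqref{e:Vphi}, $\phi$ is convex and bounded on each integral curve of $V$, hence constant on it. So $|V|^2\phi=0$, and $W=0$.

\medskip
\noindent\emph{Negative scalar curvature.} We normalize $\kappa=1$ and suppose that $W\not\equiv0$. By the assumption on the isometry group, $\phi$ attains its maximum, and there is $\delta>0$ such that every ball of radius $\delta$ in $\widetilde K$ contains a maximum point. We show first that $\sigma$ is bounded on the set of maximum points, and then that this is impossible.

Let $A_0=A-2\sigma\,\mathrm{Id}$, so that $h=G(A_0\cdot,\cdot)$. On a connected open set where $\dim\mathcal R_x$ is maximal, $\mathcal R$ is a subbundle. By Lemma \ref{l:W} it is $A_0$-invariant, so $h(\mathcal R,\mathcal R^\perp)=0$, and $D_Xh$ vanishes on it. Hence $h|_{\mathcal R}$ is parallel for the metric connection induced on $\mathcal R$ by orthogonal projection. The characteristic polynomial $\chi$ of $A_0|_{\mathcal R}$ therefore has constant coefficients. The identity $\chi(A_0)W_{XY}=0$ holds on this open set, and by analyticity on $\widetilde K$. If $\Lambda$ is the largest modulus of a root of $\chi$, it follows that $|h(w,w)|\le\Lambda|w|^2$ for all $x$ and all $w\in\mathcal R_x$. At a maximum point of $\phi$, \eqref{e:Vphi} gives $\sum_wh(w,w)+2\sigma\phi=0$. Thus
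\begin{equation}\label{e:bounded}
\text{every ball of radius $\delta$ in $\widetilde K$ contains a point where }|\sigma|\le\Lambda/2 .
\end{equation}

We now compare $\sigma$ with a function on the ball model of $\HH H^{n+1}$. Fix $x\in\widetilde K$ and identify $T_x\widetilde K$ with $T_0\HH H^{n+1}$ by an isometry which respects the quaternionic structures. By Example \ref{ex:flat} there is a quadratic function $\sigma^0=\psi/(1-|q|^2)$ with $j\sigma^0(0)=j\sigma(x)$. Constants are quadratic on both spaces, so $\sigma^0$ is nonconstant. Hence $\psi$ is not a multiple of $1-|q|^2$, and $\psi(q_\infty)\ne0$ at some point $q_\infty$ of the unit sphere. Let $c^0(t)$ be the geodesic ray from $0$ to $q_\infty$, and let $c(t)$ be the geodesic of $\widetilde K$ with the same initial vector.

Write the equation $\nabla j\sigma=0$ along a curve in a parallel frame. Since $P=G$, formula \eqref{e:tractor} gives a linear system whose coefficients depend only on the components of the velocity, in the same way on both manifolds. So $\sigma$ and $\sigma^0$ take equal values at the ends of broken geodesics from $x$ and $0$ whose velocities have equal components. Each point of the ball $B(c(t),\delta)$ is reached by following $c$ and then a geodesic of length less than $\delta$. Therefore
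\[
\sigma\big(B(c(t),\delta)\big)\subset\sigma^0\big(B(c^0(t),\delta)\big).
\]
As $t\to\infty$ the hyperbolic balls on the right shrink to $q_\infty$ in the Euclidean metric, so the infimum of $|\sigma^0|$ over them tends to infinity. This contradicts \eqref{e:bounded}. Hence $W=0$. \qed

\begin{rmrk}\label{r:sharp}
Completeness alone is not enough in the negative case. Let $(N,g_N)$ be a quaternionic K\"ahler symmetric space of noncompact type and dimension $4n\geq8$, with $\kappa=1$, other than $\HH H^n$. The natural $\HH$-bundle over $N$ carries Swann's quaternionic K\"ahler metric \cite{Sw}
\[
dt^2+\cosh^2t\;g_N+\sinh^2t\,\cosh^2t\,(\alpha_1^2+\alpha_2^2+\alpha_3^2),
\]
where $t$ is the distance to the zero section and the $\alpha_s$ are the components of the $Sp(1)$-connection. This metric is complete. It is not a space form, since $N$ is a totally geodesic quaternionic submanifold. On a level set $t=\mathrm{const}>0$, the bundle $H$ is the horizontal lift of $TN$ and $Ddt|_H=\sinh t\cosh t\,g_N$. So these level sets are qc-hypersurfaces.
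\end{rmrk}

\section{Appendix}

We prove here the two algebraic facts used above. In both, $U$ is a real vector space with a quaternionic structure $\Q$.

\begin{lemma}\label{l:alg1}
Let $X\mapsto T_X$ be a linear map from $U$ to the Hermitian forms on $U$. If $T_X(Y,Z)-T_Y(X,Z)$ is $\Q$-invariant in $X,Y$ for each $Z$, then $T=0$.
\end{lemma}

\begin{proof}
For $X,Y,Z\in T_{J_1}$ the expression $T_X(Y,J_2Z)$ is symmetric in $X,Y$ and skew in $Y,Z$, hence zero. So for $X\in T_{J_1}$ the form $T_X$ vanishes on $T_{J_1}\times\overline{T_{J_1}}$. Being symmetric and $J_1$-invariant, it is zero. Complex conjugation gives the same for $X\in\overline{T_{J_1}}$.
\end{proof}

\begin{lemma}\label{l:alg2}
Let $\eta\in U^*$ be nonzero and let $U_0=\ker\eta$. Suppose that a symmetric form $\Phi$ on $U$ vanishes on $(T_J\cap\ker\eta)\times(T_J\cap\ker\eta)$ for every $J$. Then $\Phi=\Delta+\theta\odot\eta$ for a unique Hermitian form $\Delta$ and a unique $\theta\in U^*$.
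\end{lemma}

\begin{proof}
Uniqueness holds because a Hermitian form of rank at most two is zero.

The hypothesis says that $\Phi$ is $J$-invariant on $U_0\cap JU_0$. In particular, it is Hermitian on $H=\bigcap_a\ker(\eta\circ J_a)$. Choose $\xi$ with $\eta(\xi)=1$ and $\eta(J_s\xi)=0$, and put $U_1=H\oplus\R\xi$. Then $U_0$ is the union of the spaces $IU_1$ over all complex structures $I\in\Q$. Define $\Phi_I=\Phi(I\cdot,I\cdot)$ on $U_1$.

If $I$ and $I'$ anticommute, then $J=II'$ satisfies $JI=I'$, so $IU_1\subset U_0\cap JU_0$ and $\Phi_I=\Phi_{I'}$. Any two complex structures in $\Q$ anticommute with a third one. Hence $\Phi_I$ is a form $\Psi$ independent of $I$. It extends to a Hermitian form $\Delta$ on $U$ by
\[
\Delta|_H=\Phi|_H,\qquad \Delta(J_a\xi,X)=\Psi(\xi,J_a^{-1}X)\quad (X\in H),\qquad \Delta(J_a\xi,J_b\xi)=\delta_{ab}\Psi(\xi,\xi).
\]
For $v\in U_1$ we have $\Delta(Iv,Iv)=\Psi(v,v)=\Phi(Iv,Iv)$. Thus $\Phi-\Delta$ vanishes on $U_0\times U_0$, and so it has the form $\theta\odot\eta$.
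\end{proof}

\begin{thebibliography}{IMV2}

\bibitem[AM1]{AM1} D. V. Alekseevsky, S. Marchiafava, \emph{Quaternionic structures on a manifold and subordinated structures}, Ann. Mat. Pura Appl. (4) \textbf{171} (1996), 205--273.

\bibitem[AM2]{AM2} D. V. Alekseevsky, S. Marchiafava, \emph{Transformations of a quaternionic K\"ahler manifold}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{320} (1995), 703--708.

\bibitem[BE]{BE} T. N. Bailey, M. G. Eastwood, \emph{Complex paraconformal manifolds -- their differential geometry and twistor theory}, Forum Math. \textbf{3} (1991), 61--103.

\bibitem[Bes]{Bes} A. L. Besse, \emph{Einstein manifolds}, Springer, Berlin, 1987.

\bibitem[Biq]{Biq} O. Biquard, \emph{M\'etriques d'Einstein asymptotiquement sym\'etriques}, Ast\'erisque \textbf{265} (2000).

\bibitem[BC]{BC} A. W. Bor\'owka, D. M. J. Calderbank, \emph{Projective geometry and the quaternionic Feix--Kaledin construction}, arXiv:1512.07625.

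\bibitem[CGH]{CGH} A. \v{C}ap, A. R. Gover, M. Hammerl, \emph{Holonomy reductions of Cartan geometries and curved orbit decompositions}, Duke Math. J. \textbf{163} (2014), 1035--1070.

\bibitem[Dav]{Dav} L. David, \emph{Quaternionic connections, induced holomorphic structures and a vanishing theorem}, arXiv:math/0606715.

\bibitem[Du1]{D} D. Duchemin, \emph{Quaternionic contact structures in dimension 7}, Ann. Inst. Fourier \textbf{56} (2006), 851--885.

\bibitem[Du2]{D1} D. Duchemin, \emph{Quaternionic-contact hypersurfaces}, arXiv:math/0604147.

\bibitem[Fe]{F} C. Fefferman, \emph{Monge--Amp\`ere equations, the Bergman kernel, and geometry of pseudoconvex domains}, Ann. of Math. (2) \textbf{103} (1976), 395--416.

\bibitem[Fr]{Fr} G. E. Frost, \emph{The projective parabolic geometry of Riemannian, K\"ahler and quaternion-K\"ahler metrics}, arXiv:1605.04406.

\bibitem[IMV1]{IMV1} S. Ivanov, I. Minchev, D. Vassilev, \emph{Quaternionic contact hypersurfaces in hyper-K\"ahler manifolds}, arXiv:1406.4256.

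\bibitem[IMV2]{IMV2} S. Ivanov, I. Minchev, D. Vassilev, \emph{Non-umbilical quaternionic contact hypersurfaces in hyper-K\"ahler manifolds}, arXiv:1609.02838.

\bibitem[LeB]{LeB} C. LeBrun, \emph{Fano manifolds, contact structures, and quaternionic geometry}, Internat. J. Math. \textbf{6} (1995), 419--437.

\bibitem[Lee]{Lee} J. M. Lee, \emph{Pseudo-Einstein structures on CR manifolds}, Amer. J. Math. \textbf{110} (1988), 157--178.

\bibitem[No]{No} K. Nomizu, \emph{On local and global existence of Killing vector fields}, Ann. of Math. (2) \textbf{72} (1960), 105--120.

\bibitem[PP]{PP} H. Pedersen, Y. S. Poon, \emph{Twistorial construction of quaternionic manifolds}, Proceedings of the Sixth International Colloquium on Differential Geometry, Univ. Santiago de Compostela, 1989, 207--218.

\bibitem[Sal]{Sal} S. M. Salamon, \emph{Differential geometry of quaternionic manifolds}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{19} (1986), 31--55.

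\bibitem[Sw]{Sw} A. Swann, \emph{HyperK\"ahler and quaternionic K\"ahler geometry}, Math. Ann. \textbf{289} (1991), 421--450.

\bibitem[Ta]{Ta} Y. Tashiro, \emph{Complete Riemannian manifolds and some vector fields}, Trans. Amer. Math. Soc. \textbf{117} (1965), 251--275.

\end{thebibliography}

\end{document}
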